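\documentclass[11pt,reqno]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\def\t{\theta}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Short proofs for the CUE logarithmic derivative]
{On two theorems of Ge for the logarithmic derivative of CUE characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\baselineskip=15pt

\begin{abstract}
Let $P$ be the characteristic polynomial of a Haar distributed unitary matrix. Ge showed that near the unit circle $\frac{P'}{P}(z)$ equals the contribution of the zeros closest to $z$, up to an error with controlled moments. We give a one-page proof, with a stronger bound, from the inequality of arithmetic and geometric means. We also give a short proof of Ge's mesoscopic central limit theorem for $\frac{P'}{P}(z)$, by one integration by parts. The only fact about random matrices that we assume is Weyl's formula for the density of the eigenvalues.
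\end{abstract}

\maketitle

\section{Introduction}

Near the critical line, the logarithmic derivative of the Riemann zeta-function is governed by the nearest zeros $\rho=\beta+i\gamma$. More precisely, if $0<c\le 1$ and $s=\frac12+it$, then for each positive integer $K$
\begin{align}\label{eq zeta}
\frac1T\int_T^{2T}\bigg|\frac{\zeta'}{\zeta}(s)-\sum_{|t-\gamma|<\frac{c}{\log T}}\frac1{s-\rho}\bigg|^{2K}dt\ll_K\left(\frac{\log T}{c}\right)^{2K}.
\end{align}
The case $c=1$ is due to Selberg~\cite{selberg}, and the dependence on $c$ to Radziwi{\l}{\l}~\cite{radziwill}, who worked under the Riemann Hypothesis; see the discussion in~\cite{ge}.

Ge~\cite[Theorem 1.1]{ge} found the counterpart of~\eqref{eq zeta} for the circular unitary ensemble (CUE). Let $U\in U(N)$ be Haar distributed, with eigenvalues $z_j=e^{i\t_j}$, $-\pi<\t_j\le\pi$, and let $P(z)=\prod_{j=1}^N(z-z_j)$. His theorem says that the error $\mathcal E$ in~\eqref{eq split} below satisfies
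\begin{align}\label{eq ge}
\E|\mathcal E|^{2K}\ll_K (N/c)^{2K}\qquad\text{for } 1-1/N\le z\le 1.
\end{align}
Our main purpose is to give a short proof of~\eqref{eq ge}. The argument also saves a factor $c$ and covers a larger range of $z$.

\begin{thm}\label{thm main}
Let $N\ge1$, $0<c\le1$ and $0\le z\le 1$. For $z\ne z_j$ write
\begin{align}\label{eq split}
\frac{P'}{P}(z)=\sum_{|\t_j|<\frac cN}\frac1{z-z_j}+\mathcal E,\qquad \mathcal E=\sum_{|\t_j|\ge\frac cN}\frac1{z-z_j}.
\end{align}
Then for every positive integer $K$,
\begin{align*}
\E|\mathcal E|^{2K}\le(2\pi^2)^K\,(2K)!\cdot c\left(\frac Nc\right)^{2K}.
\end{align*}
\end{thm}

\begin{rmk}
The proof in~\cite{ge}, which is used again in~\cite{ge real}, splits $\mathcal E$ into three sums by means of the auxiliary point $1-1/N$. One sum is bounded with the ratios formula of Conrey and Snaith~\cite{cs}, after the maximum modulus principle has been used to avoid the poles of its terms. The other two are reduced to the first through a Hadamard factorization. We need none of these steps. We treat $\mathcal E$ as a single linear statistic, and bound its exponential moments by those for $N$ \emph{independent} uniform points. Nothing more is required, because the variance of $\mathcal E$ comes from the few eigenvalues just outside the excluded arc.
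\end{rmk}

\begin{rmk}
The tools are classical: Heine's identity for Toeplitz determinants, and Bernstein's way of estimating exponential moments. That determinantal processes can be dominated by independent points is also a known principle; see B{\l}aszczyszyn and Yogeshwaran~\cite{by}. The closest earlier tool is the concentration inequality of Breuer and Duits~\cite[Theorem 3.1]{bd}. It could replace Proposition~\ref{prop indep} in a proof of~\eqref{eq ge}, but it rests on a finer analysis of Fredholm determinants, which turns out to be unnecessary here. For the sine process, moments of sums of $1/(z-y)$ over distant points $y$ were bounded by Chhaibi, Najnudel and Nikeghbali~\cite{cnn}.
\end{rmk}

At mesoscopic distance from the critical line, $\zeta'/\zeta$ is asymptotically Gaussian by a theorem of Lester~\cite{lester}. The second result of Ge~\cite[Theorem 1.2]{ge} is the corresponding central limit theorem for the CUE.

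\begin{thm}\label{thm clt}
Suppose that $L=L_N\to\infty$ and $L=o(N)$ as $N\to\infty$, and put
\begin{align*}
Y=\frac LN\cdot\frac{P'}{P}\left(1-\frac LN\right).
\end{align*}
Then $(\Re Y,\Im Y)$ converges in distribution to a pair of independent normal variables, each of mean $0$ and variance $1/8$.
\end{thm}

Ge obtains this by estimating all cumulants, starting from the combinatorial lemmas of Soshnikov~\cite{sosh}. One could also appeal to the criterion of Diaconis and Evans~\cite{de}, which rests on exact formulas for the joint moments of traces. Our proof uses neither. It follows the loop equation method of Johansson~\cite{joh}, which Lambert~\cite{lambert} applied to mesoscopic statistics on the circle with the help of rigidity estimates. For $P'/P$ the quadratic term in the loop equation is a multiple of $Y^2$, and the equation itself bounds this term, so no rigidity is needed. The idea of bounding a Stieltjes transform directly from loop equations appears, for ensembles on the line, in Bourgade, Mody and Pain~\cite{bmp}.

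Throughout, for a function $F$ on $(-\pi,\pi]$ we write
\begin{align*}
S_N(F)=\sum_{j=1}^NF(\t_j),\qquad \av F=\frac1{2\pi}\int_{-\pi}^{\pi}F(\t)\,d\t.
\end{align*}
The one result we quote is Weyl's formula (see~\cite{conrey}): the eigenangles, listed in random order, have joint density
\begin{align}\label{eq weyl}
\frac{|\Delta|^2}{(2\pi)^NN!},\qquad\text{where}\quad \Delta=\det\big(z_j^{k-1}\big)_{j,k=1}^N=\prod_{j<k}(z_k-z_j).
\end{align}

\section{Proof of Theorem~\ref{thm main}}

Put $\delta=c/N$. Let $\chi$ be the indicator function of $\delta\le|\t|\le\pi$, and define
\begin{align*}
f(\t)=\frac\delta\pi\cdot\frac{\chi(\t)}{z-e^{i\t}},\qquad\text{so that}\qquad \mathcal E=\frac{\pi N}{c}\,S_N(f).
\end{align*}
We use two propositions, both proved below.

\begin{prop}\label{prop indep}
If $F$ is real, bounded and measurable, then $\E\, e^{S_N(F)}\le\av{e^F}^N$.
\end{prop}

\begin{prop}\label{prop f}
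We have $|f|\le1$, $\ \av{|f|^2}\le\delta/\pi$ and $|\av f|\le\delta/\pi$.
\end{prop}

Let $F$ be any of the four functions $\pm\Re f$, $\pm\Im f$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the propositions give
\begin{align*}
\E\, e^{S_N(F)}\le\big(1+\av F+\av{F^2}\big)^N\le\left(1+\frac{2\delta}{\pi}\right)^N\le e^{2c/\pi}\le 2^c\le1+c.
\end{align*}
Hence $\E\cosh S_N(F)\le 1+c$. As $x^{2K}\le(2K)!\,(\cosh x-1)$ for real $x$, it follows that
\begin{align*}
\E|S_N(f)|^{2K}\le2^{K-1}\,\E\left[S_N(\Re f)^{2K}+S_N(\Im f)^{2K}\right]\le2^K(2K)!\cdot c.
\end{align*}
Multiplying by $(\pi N/c)^{2K}$ gives Theorem~\ref{thm main}.

\subsection{Proof of Proposition~\ref{prop indep}}

Let $A$ be the $N\times N$ matrix with entries $A_{jk}=\av{e^{F(\t)}e^{i(j-k)\t}}$. Expanding $\Delta$ and $\overline\Delta$ in~\eqref{eq weyl} as sums over permutations, we get Heine's identity
\begin{align*}
\E\, e^{S_N(F)}=\frac1{N!}\sum_{\sigma,\tau}\operatorname{sgn}(\sigma)\operatorname{sgn}(\tau)\prod_{j=1}^NA_{\sigma(j)\tau(j)}=\det A.
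\end{align*}
Now $A$ is the Gram matrix of the functions $e^{F(\t)/2}e^{ij\t}$, so its eigenvalues are nonnegative. By the inequality of arithmetic and geometric means, $\det A\le(\frac1N\operatorname{tr}A)^N=\av{e^F}^N$. \qed

\subsection{Proof of Proposition~\ref{prop f}}

For $|\t|\le\pi$ we have
\begin{align*}
|z-e^{i\t}|\ge\big|\Im\big(ze^{-i\t/2}-e^{i\t/2}\big)\big|=(1+z)\,|\sin(\t/2)|\ge|\t|/\pi.
\end{align*}
Thus $|f(\t)|\le\delta/|\t|\le1$ on the support of $\chi$, and $\av{|f|^2}\le\frac1\pi\int_\delta^\infty\delta^2\t^{-2}\,d\t=\delta/\pi$.

Since $\Im f$ is odd, $\av f=\frac\delta\pi\av{\chi q}$, where
\begin{align}\label{eq q}
q(\t)=\Re\frac1{z-e^{i\t}}=\frac1{1+z}\left(1-\frac{(1-z)(1+\cos\t)}{|z-e^{i\t}|^2}\right)\le\frac1{1+z}.
\end{align}
If $z=1$, then $q=1/2$. If $z<1$, then $\av q=0$, because $(z-e^{i\t})^{-1}=-\sum_{k\ge1}z^{k-1}e^{-ik\t}$. So $1-q$ is nonnegative with mean $1$, and $\av{\chi q}=\av\chi-\av{\chi(1-q)}$ is a difference of two numbers in $[0,1]$. In both cases $|\av{\chi q}|\le1$. \qed

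\section{Proof of Theorem~\ref{thm clt}}

We may assume that $1\le L<N$. Put $r=1-L/N$ and $\kappa=(1+r)^{-2}$, so that $\kappa\to1/4$. Then $Y=S_N(g)$, where
\begin{align*}
g(\t)=\frac{1-r}{r-e^{i\t}}=-(1-r)\sum_{k\ge1}r^{k-1}e^{-ik\t}.
\end{align*}
From these two expressions we read off
\begin{align}\label{eq g}
|g'|\le\frac NL,\qquad\av{|g|^2}=\frac{1-r}{1+r}\le\frac LN,\qquad\av{gg'}=0,\qquad\av{g\overline{g'}}=i\kappa.
\end{align}
We need the following loop equation, in which $\partial_j=\partial/\partial\t_j$.

\begin{prop}\label{prop loop}
If $\Phi(\t_1,\dots,\t_N)$ is smooth and $2\pi$-periodic in each variable, then
\begin{align}\label{eq loop}
\E\left[\left(1-\frac{rY}{L}\right)Y\Phi\right]=\frac1{iN}\,\E\sum_{j=1}^Ng(\t_j)\,\partial_j\Phi.
\end{align}
\end{prop}

\begin{proof}
Let $a_j=1/(r-z_j)$ and $W=\sum_ja_j=NY/L$. Then $\partial_ja_j=iz_ja_j^2$, $\ z_ja_j=ra_j-1$, and $a_j-a_k=(z_j-z_k)a_ja_k$. Where $\Delta\ne0$ we also have
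\begin{align*}
\partial_j\log|\Delta|^2=\sum_{k\ne j}\cot\frac{\t_j-\t_k}2=i\sum_{k\ne j}\frac{z_j+z_k}{z_j-z_k}.
\end{align*}
Pairing the terms $(j,k)$ and $(k,j)$, we find
\begin{align*}
\sum_j\partial_j\big(a_j|\Delta|^2\big)&=i\bigg(\sum_jz_ja_j^2+\sum_{j<k}(z_j+z_k)a_ja_k\bigg)|\Delta|^2\\
&=i\bigg(\sum_jz_ja_j\bigg)W|\Delta|^2=-i(N-rW)W|\Delta|^2,
\end{align*}
and by continuity this holds everywhere. Multiply by $\Phi$ and integrate by parts on the torus. By~\eqref{eq weyl} the result is $i\,\E[(N-rW)W\Phi]=\E\sum_ja_j\partial_j\Phi$, which is~\eqref{eq loop} multiplied by $iN^2/L$.
\end{proof}

We next record two second moment bounds. Rotation invariance gives $\E S_N(F)=N\av F$, so for $\Phi=\overline Y$ the right side of~\eqref{eq loop} equals $\kappa$, by~\eqref{eq g}. Moreover $\Re(rY/L)\le r/(1+r)\le1/2$, by~\eqref{eq q} with $z=r$. Taking real parts in~\eqref{eq loop}, we obtain
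\begin{align}\label{eq Y2}
\E|Y|^2\le2\kappa\le2.
\end{align}
If $F$ is real and bounded with $\av F=0$, apply Proposition~\ref{prop indep} to $tF$ and compare the terms of order $t^2$ as $t\to0$. This shows that $\E S_N(F)^2\le N\av{F^2}$. Centering, and separating real and imaginary parts, we get for every bounded complex $F$
\begin{align}\label{eq var}
\E\left|\frac1NS_N(F)-\av F\right|^2\le\frac{\av{|F|^2}}N.
\end{align}

Now fix $\xi=u+iv$ with $u,v\in\mathbb R$, and set
\begin{align*}
h=\Re(\overline\xi g),\qquad X=S_N(h)=u\,\Re Y+v\,\Im Y,\qquad\phi(t)=\E\, e^{itX}.
\end{align*}
By~\eqref{eq g} we have $\av{gh'}=i\kappa\xi/2$ and $\av{|gh'|^2}\le|\xi|^2N/L$. Take $\Phi=e^{itX}$ in~\eqref{eq loop}, and apply~\eqref{eq var} with $F=gh'$, together with~\eqref{eq Y2}. Uniformly for $-1\le t\le1$, this gives
\begin{align*}
\E\big[Ye^{itX}\big]=\frac tN\,\E\big[S_N(gh')e^{itX}\big]+\frac rL\,\E\big[Y^2e^{itX}\big]=\frac{i\kappa\xi t}2\,\phi(t)+O_\xi\big(L^{-1/2}\big).
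\end{align*}
Replacing $t$ by $-t$ and conjugating, we also have $\E[\overline Ye^{itX}]=\frac12 i\kappa\overline\xi t\,\phi(t)+O_\xi(L^{-1/2})$. Therefore
\begin{align*}
\phi'(t)=\frac i2\,\E\big[(\overline\xi Y+\xi\overline Y)e^{itX}\big]=-\frac{\kappa|\xi|^2}2\,t\,\phi(t)+O_\xi\big(L^{-1/2}\big).
\end{align*}
We conclude as in the method of Stein and Tikhomirov. The function $e^{\kappa|\xi|^2t^2/4}\phi(t)$ equals $1$ at $t=0$, and its derivative is $O_\xi(L^{-1/2})$ on $[0,1]$. Hence, as $N\to\infty$,
\begin{align*}
\E\, e^{i(u\Re Y+v\Im Y)}=\phi(1)=e^{-\kappa|\xi|^2/4}+O_\xi\big(L^{-1/2}\big)\longrightarrow e^{-(u^2+v^2)/16}.
\end{align*}
The limit is the characteristic function of two independent centered normal variables of variance $1/8$, so Theorem~\ref{thm clt} follows from L\'evy's continuity theorem. \qed

\begin{thebibliography}{99}

\bibitem{by}
B.~B{\l}aszczyszyn and D.~Yogeshwaran.
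On comparison of clustering properties of point processes.
{\em Adv. in Appl. Probab.}, 46:1--20, 2014. arXiv:1111.6017.

\bibitem{bmp}
P.~Bourgade, K.~Mody, and M.~Pain.
Optimal local law and central limit theorem for $\beta$-ensembles.
{\em Comm. Math. Phys.}, 390:1017--1079, 2022. arXiv:2103.06841.

\bibitem{bd}
J.~Breuer and M.~Duits.
The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles.
{\em Adv. Math.}, 265:441--484, 2014. arXiv:1301.2061.

\bibitem{cnn}
R.~Chhaibi, J.~Najnudel, and A.~Nikeghbali.
The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios.
{\em Invent. Math.}, 207:23--113, 2017. arXiv:1410.1440.

\bibitem{conrey}
J.~B. Conrey.
Notes on eigenvalue distributions for the classical compact groups.
In {\em Recent perspectives in random matrix theory and number theory}, London Math. Soc. Lecture Note Ser. 322, pages 111--145. Cambridge Univ. Press, 2005.

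\bibitem{cs}
J.~B. Conrey and N.~C. Snaith.
Correlations of eigenvalues and Riemann zeros.
{\em Commun. Number Theory Phys.}, 2(3):477--536, 2008.

\bibitem{de}
P.~Diaconis and S.~N. Evans.
Linear functionals of eigenvalues of random matrices.
{\em Trans. Amer. Math. Soc.}, 353:2615--2633, 2001.

\bibitem{ge}
F.~Ge.
On the logarithmic derivative of characteristic polynomials for random unitary matrices.
{\em Bull. Lond. Math. Soc.}, 56(3):1114--1128, 2024. arXiv:2211.14625.

\bibitem{ge real}
F.~Ge.
Real moments of the logarithmic derivative of characteristic polynomials in random matrix ensembles.
arXiv:2304.02153.

\bibitem{joh}
K.~Johansson.
On fluctuations of eigenvalues of random Hermitian matrices.
{\em Duke Math. J.}, 91:151--204, 1998.

\bibitem{lambert}
G.~Lambert.
Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications.
{\em Electron. J. Probab.}, 26, 2021. arXiv:1902.06611.

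\bibitem{lester}
S.~J. Lester.
The distribution of the logarithmic derivative of the Riemann zeta-function.
{\em Q. J. Math.}, 65:1319--1344, 2014.

\bibitem{radziwill}
M.~Radziwi{\l}{\l}.
Gaps between zeros of $\zeta(s)$ and the distribution of zeros of $\zeta'(s)$.
{\em Adv. Math.}, 257:6--24, 2014.

\bibitem{selberg}
A.~Selberg.
On the value distribution of the derivative of the Riemann zeta-function.
Unpublished manuscript.

\bibitem{sosh}
A.~Soshnikov.
The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities.
{\em Ann. Probab.}, 28(3):1353--1370, 2000.

\end{thebibliography}

\end{document}
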